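# Truthful Approximation Schemes and Hardness for Cascade Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

In a cascade auction the user reads ads in sequence, and each ad reduces the attention available to later ones. For pair-specific click rates, the best known polynomial-time approximation to welfare was a factor 2, with or without incentives. We give truthful $(1-\varepsilon)$-approximation schemes for arbitrary pair-specific click and continuation probabilities, whether the display order is free or fixed. One scheme is truthful in expectation and is computed deterministically. The other is universally truthful and runs in expected polynomial time. We also prove strong NP-hardness and rule out a fully polynomial scheme unless P = NP. The hardness holds in the position-dependent cascade model of Kempe and Mahdian as well, which answers a question they left open in 2008.

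## 1. Model and results

There are $n$ advertisers, $m$ positions, a set $E\subseteq[n]\times[m]$ of allowed pairs (edges), and a cap $1\le K\le m$. Each edge $e$ has a public click probability $p_e$ and a public continuation probability $c_e$, both rational numbers in $[0,1]$. Advertiser $i$ has a private value $v_i\ge0$ per click.

A *display* $A$ is an ordered matching with at most $K$ edges, which we call its ads. Under **free order**, every ordering is allowed. Under **fixed order**, positions must appear in increasing order. The *reach* of a displayed ad is

$$r_e(A)=\prod_{f\text{ before }e}c_f ,$$

and $r_e(A)=0$ for $e\notin A$. An advertiser $i$ shown on edge $e$ has click probability $q_i(A)=p_er_e(A)$. Welfare is $W(A)=\sum_i v_iq_i(A)$, and $\mathrm{OPT}$ is its maximum over the displays allowed in the given order model.

Two special cases have been studied most.

- The **first-click model** [1] has arbitrary $p_e$ and $c_e=1-p_e$.
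- The **Kempe–Mahdian model** [4] has fixed order, $p_{ij}=a_i\lambda_j$ with $1=\lambda_1\ge\dots\ge\lambda_m$, and $c_{ij}=c_i$.

Utilities are quasi-linear and are always averaged over the user's behavior. A mechanism is *truthful in expectation* if truthful bidding maximizes expected utility whatever the others bid. It is *universally truthful* if it is a probability distribution over deterministic truthful mechanisms. All our mechanisms are individually rational and have nonnegative payments.

### Previous results

Balseiro et al. [1] introduced the free-order first-click model for ads in AI-generated content. They gave a $(4+\varepsilon)$-approximation that is not known to be monotone, and a monotone $O(\log m)$-approximation. They asked to close the gap between approximation with and without monotonicity.

Jiang, Gao and Cai [2] and, independently, Liu et al. [3] gave 2-approximations that are truthful in expectation. Jiang et al. ask whether the factor 2 can be beaten. The mechanism of Liu et al. respects a fixed order and has factor $2-(1-\delta)^{K-1}$ when all $p_e\le\delta$. They show that no fixed-order rule does better against the *free-order* optimum, and they leave the complexity of the fixed-order optimum open.

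For their model, Kempe and Mahdian [4] gave a $(4+\varepsilon)$-approximation and a quasi-polynomial-time scheme. Gatti and Rocco [5] obtained factor $4+\varepsilon$ truthfully in expectation, and Farina and Gatti [6] obtained a truthful factor 2 in a special case. NP-hardness was left open in [4], is recorded as a conjecture in [6], and is still described as left open in [1].

### New results

**Theorem 1.** For every $\varepsilon>0$, arbitrary $p,c,K$, and either order model, there is a truthful-in-expectation mechanism with expected welfare at least $(1-\varepsilon)\mathrm{OPT}$. Its lottery over displays and its payments are computed deterministically. On inputs of size $s$, the time is $2^{\mathrm{poly}(1/\varepsilon)}s^{O(1)}$ under free order and $s^{\mathrm{poly}(1/\varepsilon)}$ under fixed order. The theorem also holds when each advertiser has a separate private value for each position.

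**Theorem 2.** For every $\varepsilon>0$, arbitrary $p,c,K$, and either order model, there is a universally truthful mechanism with expected welfare at least $(1-\varepsilon)\mathrm{OPT}$. Its display and payments can be sampled exactly in expected time $s^{\mathrm{poly}(1/\varepsilon)}$.

**Theorem 3.** Welfare maximization is strongly NP-hard, and has no fully polynomial-time approximation scheme unless P = NP, in each of the following models:

- (a) the Kempe–Mahdian model;
- (b) the first-click model with fixed order;
- (c) the first-click model with free order.

In all three models, therefore, every ratio $1-\varepsilon$ is attainable truthfully, while exact optimization is hard even without incentives. This closes the gap posed in [1] and answers the questions above from [2, 3, 4]. To our knowledge, no polynomial-time approximation scheme was known for these models even without incentives.

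## 2. Three tools

Assume that $1/\varepsilon$ is an integer and at least 10. We prove guarantees of the form $1-O(\varepsilon)$; rescaling $\varepsilon$ gives the theorems. Edges with $p_e=0$ are discarded.

Put $\gamma=1-\varepsilon$ and $B=\varepsilon^{-2}$, so that $\gamma^B\le\varepsilon$. The *length* of an edge is $w_e=\log_\gamma c_e\in[0,\infty]$. The *depth* $L_e$ of a displayed ad is the total length of the ads before it, so its reach is $\gamma^{L_e}$. The algorithms use only rounded logarithms, which are computed exactly by comparing powers of rationals.

Deleting ads from a display leaves a display and never lowers the reach of a remaining ad. Truncation as in the next lemma was used in [4].

**Lemma 1 (truncation).** Deleting all ads of depth at least $B$ from a display loses at most $\varepsilon\,\mathrm{OPT}$.

*Proof.* These ads form a suffix. On its own, the suffix has welfare at most $\mathrm{OPT}$. Within the display, its welfare is multiplied by at most $\gamma^B$. ∎

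Random omission of ads is the main device of [2, 3]. We need the following form of it.

**Lemma 2 (omission).** Given a display $A$ and rational targets $0\le y_e\le r_e(A)$, one can compute in polynomial time a lottery over sub-displays of $A$ in which every $e$ has expected reach exactly $y_e$.

*Proof.* Run a clock from 0 to 1, starting with $A$. Each ad accumulates credit at a rate equal to its reach in the current display, and it is deleted as soon as its credit equals $y_e$. Its rate is always at least $r_e(A)\ge y_e$, so it is deleted by time 1. Output the display at a uniformly random time. The phase durations solve a triangular linear system whose coefficients are reaches, so they have polynomial bit length. ∎

The third tool adapts techniques for multi-budgeted matching [7, 8]. For a bipartite multigraph with edge set $F$, let $\mathcal P$ be its matching polytope, which is described by nonnegativity and the degree constraints. We use the algorithmic Carathéodory theorem: a rational point of an explicitly described polytope can be written, in polynomial time, as a convex combination of affinely independent vertices.

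**Lemma 3 (rounding).** Let $\beta=\varepsilon^2/(2(k+1)^3)$, let $C\in[0,\beta]^{k\times F}$ be rational, and let $x$ be a vertex of $\{x\in\mathcal P:Cx\le\mathbf 1\}$. In time polynomial in the input size and $1/\varepsilon$, one can compute a lottery over matchings $M$ such that $C\mathbf 1_M\le\mathbf 1$ always and $\Pr[f\in M]\ge\gamma^2x_f$ for every $f$.

*Proof.* Let $\ell=(k+1)/\varepsilon$.

*Merging two matchings.* Let $z=\theta\mathbf 1_M+(1-\theta)\mathbf 1_{M'}$. We construct a random matching $N$ with

$$\mathbb E\,\mathbf 1_N=(1-1/\ell)z,\qquad C\mathbf 1_N\le Cz+2k\ell\beta\,\mathbf 1\ \text{ always}.\tag{1}$$

The components of $M\cup M'$ are paths and cycles. Number the edges consecutively along each component, and delete those in one uniformly random residue class modulo $\ell$. The remaining components, called pieces, have at most $2\ell$ edges each. For $t\in[0,1]^{\text{pieces}}$ put

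$$z(t)=\sum_P\big(t_P\mathbf 1_{M\cap P}+(1-t_P)\mathbf 1_{M'\cap P}\big).$$

For integral $t$ this is a matching. For $t^0=(\theta,\dots,\theta)$ it is $z$ with the deleted coordinates set to zero.

Write $t^0$ as a convex combination of vertices of $\{t\in[0,1]^{\text{pieces}}:Cz(t)=Cz(t^0)\}$, and draw a vertex accordingly. It has at most $k$ fractional coordinates. Round them using one uniform threshold. This preserves expectations and changes each row of $Cz(t)$ by at most $2k\ell\beta$. Hence (1) holds, with polynomially many possible outcomes.

*Merging all of them.* Since $x$ is a vertex and $C$ has $k$ rows, $x$ lies in a face of $\mathcal P$ of dimension at most $k$. Thus

$$\gamma x=\sum_{r=0}^{k+1}\mu_r\mathbf 1_{M_r}$$

is a convex combination of matchings with $M_0=\emptyset$ and $\mu_0=\varepsilon$. Let $\sigma_r=\sum_{h\le r}\mu_h$ and $z_r=\sigma_r^{-1}\sum_{h\le r}\mu_h\mathbf 1_{M_h}$. Set $N_0=\emptyset$, and obtain $N_r$ by merging $N_{r-1}$ with $M_r$ using $\theta=\sigma_{r-1}/\sigma_r$. By (1) and induction,

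$$\mathbb E\,\mathbf 1_{N_r}\ge(1-1/\ell)^rz_r,\qquad C\mathbf 1_{N_r}\le Cz_r+2rk\ell\beta\,\mathbf 1 .$$

At $r=k+1$ we have $z_r=\gamma x$, $(1-1/\ell)^r\ge\gamma$, and $2rk\ell\beta\le\varepsilon$. This gives both claims.

After each merge, replace the lottery by a basic solution with the same mean, supported on at most $|F|+1$ of its matchings. By (1) the means have polynomial bit length. Hence the supports and probabilities stay polynomial in size throughout. ∎

## 3. Proof of Theorem 1

We construct a bid-independent set of reach vectors. Each vector in it can be delivered exactly, linear functions can be maximized over it exactly, and it contains a near-optimal vector for every bid profile.

### 3.1 Templates

Take $\beta$ from Lemma 3 with $k=B+1$. Put $\eta=\beta/B$ and $H=B+(B+1)/\eta$. Let $\hat w_e=\lceil mw_e\rceil/m$ if $w_e\le B$, and $\hat w_e=\infty$ otherwise. If $K\ge1/\beta$, call $e$ *light* when $\hat w_e\le\eta$. If $K<1/\beta$, no edge is light.

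A template has *seats*, each holding at most one ad, and *blocks*, each holding some seats and any number of light ads. It consists of the following data.

1. Integers $0=s_0<s_1<\dots<s_t=h$, with $t\le B$ and $h\le\min(H,K)$. Block $b$ contains seats $s_{b-1}+1,\dots,s_b$.
2. For each block $b$, a budget $z_b\in(0,2]$ that is a multiple of $1/B$.
3. For each seat $s<h$, a cap $u_s\in[0,B]$ that is a multiple of $1/H$. We set $u_h=\infty$.
4. Position sets $P_s$ for the seats and $Q_b$ for the blocks, chosen as follows.

*Fixed order.* Choose positions $j_1<\dots<j_h$, and put $j_0=0$. Let $P_s=\{j_s\}$. Let $Q_b$ consist of the unchosen positions strictly between $j_{s_{b-1}}$ and $j_{s_b}$.

*Free order.* We use color coding [9]. Let $Z=H^2/\varepsilon$. Fix a universal hash family of $O((m+Z)^2)$ maps $\phi:[m]\to[Z]$, under which any two positions collide with probability at most $1/Z$. Choose a map $\phi$ and distinct colors $a_1,\dots,a_h$. Let $P_s=\phi^{-1}(a_s)$, and let every $Q_b$ be the set of remaining positions.

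There are at most $2^{\mathrm{poly}(1/\varepsilon)}m^H$ templates under fixed order and $2^{\mathrm{poly}(1/\varepsilon)}m^2$ under free order.

A template $T$ defines a bipartite multigraph, with advertisers on one side and with the seats and the positions of $\bigcup_bQ_b$ on the other. An edge $e=(i,j)$ has:

- a *seat copy* joining $i$ to seat $s$, if $j\in P_s$ and $\hat w_e\le u_s$;
- a *light copy in block $b$* joining $i$ to $j$, if $e$ is light and $j\in Q_b$.

Copies inherit the parameters of their edge. Let $\Pi_T$ be the matching polytope of this multigraph with the additional constraints

$$\sum_{f\text{ light copy in block }b}\hat w_fx_f\le z_b\quad(b\le t),\qquad\quad \sum_fx_f\le K\quad(\text{only if }K\ge1/\beta).\tag{2}$$

There are at most $B+1$ such constraints. After division by their right-hand sides, all coefficients are at most $\beta$, so Lemma 3 applies. Every copy $f$ in block $b$ is *promised* the reach

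$$\rho_f=\gamma^{\lceil D_b\rceil},\qquad D_b=\sum_{b'\le b}z_{b'}+\sum_{s<s_b}u_s .$$

**Lemma 4.** Every matching satisfying (2) can be shown as a display in which each of its copies $f$ has reach at least $\rho_f$.

*Proof.* The sets $P_s$ are disjoint from each other and from every $Q_b$, so no position is repeated. There are at most $K$ ads, either by (2) or because no edge is light and $h\le K$.

Under fixed order, sort by position. Under free order, show the blocks in order, each with its light copies first and then its seats in order. In both cases a copy in block $b$ is preceded only by light copies from blocks $b'\le b$ and by seats $s<s_b$. Its depth is therefore at most $D_b$. ∎

For a copy $f$ of the edge $(i,j)$, write $v_f=v_i$.

**Lemma 5.** For every $v$, some template $T$ and some $x\in\Pi_T$ satisfy $\sum_fv_fp_f\rho_fx_f\ge\gamma^7\,\mathrm{OPT}$.

*Proof.* Assume $\mathrm{OPT}>0$. By Lemma 1, some display $A$ has all depths below $B$ and $W(A)\ge\gamma\,\mathrm{OPT}$. Group its ads by $\lfloor L_e\rfloor$. The nonempty groups, in order, are the blocks.

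Give a seat to the last ad of each block and to every ad that is not light, numbering the seats in display order. The ads other than the last ad of $A$ have total rounded length at most $B+1$. Hence there are at most $H$ seats when $K\ge1/\beta$. When $K<1/\beta$, there are at most $K\le H$ seats.

For $s<h$, let $u_s$ be the rounded length of the ad in seat $s$, rounded up to a multiple of $1/H$. Let $z_b$ be the least positive multiple of $1/B$ that covers the rounded lengths of the unseated ads in block $b$. These ads have total true length below 1, so $z_b\le2$.

Each of the three roundings (lengths, caps and budgets) adds at most 1 in total. So $D_b$ exceeds the depth of the last ad of block $b$ by at most 3. For every ad $e$ of that block, $\lceil D_b\rceil\le L_e+5$, and its promise is at least $\gamma^5r_e(A)$.

Under fixed order, let $j_s$ be the position of the ad in seat $s$. Then $A$ is an integral point of $\Pi_T$.

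Under free order, call an ad *good* for $\phi$ if $\phi$ is injective on the set consisting of its position and all seated positions. Each ad is good with probability at least $1-\binom{H+1}2/Z\ge\gamma$. So for some $\phi$, the good ads contribute at least $\gamma W(A)>0$ to $W(A)$. For this $\phi$ the seated positions have distinct colors, which we take as $a_1,\dots,a_h$. The good ads then form an integral point of $\Pi_T$. ∎

### 3.2 The mechanism

For a template $T$ and a vertex $x$ of $\Pi_T$, define

$$y_e=\gamma^2\sum_{f\text{ a copy of }e}\rho_fx_f .$$

Let $\mathcal Y$ be the set of all these vectors. It does not depend on the bids. By solving one linear program per template, we find $y\in\mathcal Y$ that exactly maximizes $\sum_{e=(i,j)}v_ip_ey_e$. By Lemma 5, the maximum is at least $\gamma^9\,\mathrm{OPT}$.

Lemmas 3 and 4 give an explicit lottery over displays with expected reaches $\bar r_e\ge y_e$. Compute $\bar r$. Then apply Lemma 2 to each display $A$ in the lottery, with targets $(y_e/\bar r_e)\,r_e(A)$, where $0/0=0$. The resulting lottery has expected reach vector exactly $y$.

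The mechanism therefore maximizes the actual expected welfare over a fixed range of lotteries, and VCG payments apply [10, 11]. Explicitly, let $W_{-i}(y)$ be the reported welfare of the advertisers other than $i$, and charge $i$

$$\max_{y'\in\mathcal Y}W_{-i}(y')-W_{-i}(y)\ \ge0 .$$

Its utility is its true value for $y$, plus $W_{-i}(y)$, minus a term independent of its bid. Truthful bidding maximizes this utility and makes it nonnegative. The payments need $n$ further optimizations.

Nothing above used that an advertiser has the same value at every position. This proves Theorem 1. ∎

With one value per advertiser, dividing the payment by the click probability gives a price per click of at most $v_i$.

## 4. Proof of Theorem 2

We can no longer adjust click probabilities by random omission. Instead we optimize a coarse, nondecreasing function of the *true* click probabilities. With consistent tie-breaking, raising a bid either leaves the entire display unchanged or strictly increases the bidder's coarse value. In both cases its true click probability cannot fall.

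### 4.1 Grades and certificates

Put $J=7/\varepsilon$, $\delta=1/J$ and $D=m/\varepsilon$. The *seed* consists of independent uniform choices

$$\sigma_i\in\{0,\delta,\dots,1-\delta\}\quad(i\in[n]),\qquad \xi\in\{0,1,\dots,1/\varepsilon-1\}.$$

Let $p_i^*=\max_jp_{ij}$, ignoring advertisers with no edges. Define the *grade* and the *integer grade* of $q>0$ by

$$g_i(q)=\gamma^{\lceil\sigma_i+\log_\gamma q\rceil},\qquad G_i(q)=\lfloor Dg_i(q)/p_i^*\rfloor ,$$

and let $g_i(0)=G_i(0)=0$. Both functions are nondecreasing, and $\gamma^2q\le g_i(q)\le q$. Write $G_i(A)=G_i(q_i(A))\in\{0,\dots,D\}$.

Let $\check w_e$ be $w_e$ rounded up to a multiple of $\delta/m$ if $w_e\le B$, and $\infty$ otherwise. A *certificate* consists of:

- a display $(f_1,\dots,f_t)$, with $0\le t\le BJ$ and $\check w_{f_b}<\infty$ for $b<t$;
- numbers $z_1,\dots,z_t\in[0,2\delta]$ that are multiples of $\delta/m$.

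Define

$$S_b=\sum_{b'<b}(z_{b'}+\check w_{f_{b'}}),\qquad I_b=[S_b-\delta,\ S_b+z_b].$$

An edge $e=(i,j)$ is *safe for $b$* if $g_i(p_e\gamma^L)$ is constant over $L\in I_b$. A display *fits* the certificate if it splits into $t$ consecutive runs such that, for each $b$:

- run $b$ ends with $f_b$;
- its other edges have total rounded length exactly $z_b$;
- all its edges are safe for $b$.

In such a display, every ad in run $b$ has depth in $I_b$. So the certificate, the edge and the run index determine the exact grade of the ad's true click probability.

**Lemma 6.** Let $A$ be a display, chosen independently of $\sigma$, with all depths below $B$. There is a sub-display $A'$, depending on $\sigma$, that fits a certificate and satisfies $\mathbb E_\sigma W(A')\ge\gamma W(A)$.

*Proof.* Scan $A$ in order. At the ad $e=(i,j)$, let $L$ be the total length of the ads kept so far. Keep $e$ if $g_i(p_e\gamma^{L'})$ is constant over $L'\in[L-3\delta,L+3\delta]$.

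The number $L$ depends only on the shifts of earlier advertisers. Deleting $e$ requires the interval $\sigma_i+\log_\gamma p_e+[L-3\delta,L+3\delta]$ to contain an integer, which happens for at most 7 of the $J$ values of $\sigma_i$. So $e$ is kept with probability at least $\gamma$, and its reach is then at least $r_e(A)$.

Split the kept ads into runs according to $\lfloor L/\delta\rfloor$. There are at most $BJ$ runs. In each run, the ads other than the last have total length below $\delta$, and hence total rounded length $z_b\le2\delta$. This defines a certificate. The interval $I_b$ has length at most $3\delta$ and contains the depth of every ad in run $b$, so all these ads are safe for $b$. ∎

A *plan* is a certificate together with the edge sets of the runs of a display that fits it. Under free order, we show the non-final ads of each run by increasing position; this affects neither the fit nor the grades. Order the plans first by certificate and then lexicographically by their incidence vectors over pairs (edge, run).

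### 4.2 A deterministic truthful mechanism for each seed

Let $u_i=v_ip_i^*$ and $u^*=\max_iu_i\le\mathrm{OPT}$. If $u^*=0$, show nothing. Otherwise let $S$ be the largest number of the form $D^{\xi+a/\varepsilon}$, with $a\in\mathbb Z$, that is at most $u^*$. Call $i$ *active* if $u_i\ge S$, and give it the integer weight

$$\omega_i=\lfloor u_i/(\varepsilon S)\rfloor\le D^{1/\varepsilon}/\varepsilon .$$

**Allocation rule.** If only one advertiser is active, show it alone at its best position. Otherwise, among the plans that use only active advertisers, show the first plan $X$ that maximizes $\sum_i\omega_iG_i(X)$.

**Lemma 7.** For every seed, $q_i$ is nondecreasing in $v_i$.

*Proof.* Raise $v_i$. If $i$ was inactive, it had click probability 0, so assume it was active. If $S$ increases, then $i$ becomes the only active advertiser and receives $p_i^*$, the largest possible click probability.

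Otherwise the active set and the other weights are unchanged. The outcome can then change only if several advertisers are active and $\omega_i$ increases. Let $X\ne X'$ be the old and new plans. Adding their two optimality inequalities gives $G_i(X')\ge G_i(X)$. If equality held, both plans would be optimal at both bids, and the tie-breaking rule would give $X=X'$. Hence $G_i(X')>G_i(X)$, and so $q_i(X')>q_i(X)$. ∎

By Myerson's lemma [12], the payments $v_iq_i(v)-\int_0^{v_i}q_i(z,v_{-i})\,dz$ make this rule truthful and individually rational. We charge them per click, at prices in $[0,v_i]$.

The integral needs only polynomially many evaluations of the rule. Let $S_{-i}$ be the scale determined by the other bids. The integrand is 0 for $u_i<S_{-i}$, is $p_i^*$ for $u_i\ge S_{-i}D^{1/\varepsilon}$, and depends only on $\omega_i$ in between. If all other bids are zero, the payment is zero.

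**Lemma 8.** The expected welfare over the seed is at least $(1-8\varepsilon)\mathrm{OPT}$.

*Proof.* Assume $u^*>0$. Unless $\xi\equiv\lfloor\log_Du^*\rfloor\pmod{1/\varepsilon}$, which has probability $\varepsilon$, we have $S\le u^*/D$. Fix a value of $\xi$ for which this inequality holds.

Deleting the inactive advertisers from an optimal display loses at most $mS\le\varepsilon\,\mathrm{OPT}$. By Lemma 1, some display $A$ of active advertisers has all depths below $B$ and $W(A)\ge(1-2\varepsilon)\mathrm{OPT}$. If only one advertiser is active, the mechanism obtains $u^*\ge W(A)$.

Otherwise take $A'$ from Lemma 6. Active advertisers satisfy $\gamma u_i\le\varepsilon S\omega_i\le u_i$, so the chosen plan $X$ satisfies

$$W(X)\ \ge\ \frac{\varepsilon S}{D}\sum_i\omega_iG_i(X)\ \ge\ \frac{\varepsilon S}{D}\sum_i\omega_iG_i(A')\ \ge\ \frac{\gamma}{D}\sum_iu_iG_i(A')\ \ge\ \gamma^3W(A')-\frac{mu^*}{D}.$$

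The subtracted term is at most $\varepsilon\,\mathrm{OPT}$. The expected welfare is therefore at least $\gamma\big(\gamma^4(1-2\varepsilon)-\varepsilon\big)\mathrm{OPT}\ge(1-8\varepsilon)\mathrm{OPT}$. ∎

### 4.3 Computing the outcome

Enumerate the certificates in which each $f_b$ is safe for $b$ and belongs to an active advertiser. For each one, build a multigraph with a copy $(e,b)$ whenever $e$:

- belongs to an active advertiser and shares no endpoint with $f_1,\dots,f_t$;
- is safe for $b$ and has $\check w_e\le z_b$;
- under fixed order, has its position before that of $f_b$ and, if $b>1$, after that of $f_{b-1}$.

The plans for this certificate are the matchings with at most $K-t$ copies and the $t$ prescribed length totals. The objective is a constant plus a sum of polynomially bounded nonnegative integers over the copies.

By trying all sizes and objective values, and then fixing copies one at a time, we find the first optimal plan using queries of the following form: *is there a matching on which $t+2$ given, polynomially bounded, nonnegative integer weights have given totals?*

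Such a query has a classical randomized test (see [13]). Combine the weights as the digits of a single polynomially bounded weight $a_f$. Add dummy vertices with weight-zero edges so that every matching extends to a perfect matching. Form the biadjacency matrix in which copy $f$ contributes $y_f\,T^{a_f}$, where $y_f$ and $T$ are indeterminates. The coefficient of the target power of $T$ in its determinant is a nonzero polynomial in $y$ exactly when the answer is yes. Substituting random integers for $y$ tests this with one-sided error at most $1/2$.

There is a bound $U=(n+m)^{\mathrm{poly}(1/\varepsilon)}$, independent of the bids, on the number of queries (including those for payments), on their sizes, and on the number of random bits in one test.

### 4.4 Removing the error

Repeating each test makes errors exponentially unlikely. This alone gives truthfulness only with high probability, as in the mechanisms of Grandoni et al. [14] for budgeted matching. To obtain an exact statement, we use the rare brute-force correction of Göbel et al. [15].

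An *offer* is a display with a nonnegative rational price per click for each of its advertisers. To *execute* an offer, show the display at those prices if every advertiser in it bids at least its price, and otherwise show nothing. Executing a fixed offer is a deterministic, truthful and individually rational mechanism.

Give each offer a unique binary code. Let $\mathcal N$ be the mechanism that draws a binary string $z$ with probability $2^{-2|z|-1}$ and executes the offer it encodes, showing nothing if $z$ is not a code.

**The final mechanism** runs $\mathcal N$ with probability $\kappa=\varepsilon2^{-cU}$, where $c$ is a sufficiently large constant. Otherwise it draws a seed and runs the mechanism of Section 4.2. It is a bid-independent distribution over deterministic truthful mechanisms, and its expected welfare is at least $(1-9\varepsilon)\mathrm{OPT}$. It remains to sample its outcome exactly.

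Draw the seed, and let $o^*$ be the correct outcome of Section 4.2 at the given bids, written as an offer. Let $\mathcal A$ be the algorithm of Section 4.3 with each test repeated $R$ times. It returns the empty offer if it fails to produce a feasible display with prices in $[0,v_i]$.

The outputs of $\mathcal A$ have code length at most some polynomial $\ell$ that does not depend on $R$. Take $R=\lceil\log_2(U/\kappa)\rceil+2\ell+1$. Then the output distribution $\mu$ of $\mathcal A$ satisfies

$$\mu(o)\le U2^{-R}\le\kappa2^{-2\ell-1}\qquad\text{for every }o\ne o^*.$$

Select an offer as follows, and execute it.

- With probability $1-\kappa$, run $\mathcal A$.
- With probability $\kappa$, compute $o^*$ and $\mu$ by brute force and draw $z$ as in $\mathcal N$. If $z$ encodes an offer $o\ne o^*$, replace it by $o^*$ with probability
$$\frac{(1-\kappa)\mu(o)}{\kappa2^{-2|z|-1}}\le1 .$$

The replacement removes exactly the probability that the first branch adds to each wrong offer, and returns it to $o^*$. The outcome therefore has exactly the required distribution.

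The brute-force step enumerates at most $2^U$ sequences of answers and, for each query, at most $2^U$ random strings for a single test. It takes time $2^{O(U)}\mathrm{poly}(s,R)$. Since it runs with probability $\kappa$, the expected time is $s^{\mathrm{poly}(1/\varepsilon)}$. This proves Theorem 2. ∎

**Remark (which coins may be revealed).** The seed may be published before bidding. The coins of the determinant tests only serve to compute the outcome, and we do not claim truthfulness conditional on them. A deterministic polynomial algorithm for bipartite Exact Matching, as announced in [16], would remove these coins and Section 4.4. We do not rely on that result.

**Remark (no gaps between ads).** In the Kempe–Mahdian model one may require the ads to fill an initial segment of the slots. Closing gaps never lowers a click probability, so $\mathrm{OPT}$ is unchanged, and both theorems still hold with one value per advertiser.

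- For Theorem 1, close the gaps in every display and run Lemma 2 with advertisers' click probabilities in place of reaches.
- For Theorem 2, require the size of a plan to equal the position of $f_t$, and close gaps after each deletion in Lemmas 6 and 8. The slot of the scanned ad, like $L$, depends only on earlier shifts.

## 5. Proof of Theorem 3

Each reduction expands welfare in a small parameter $\tau$. We use the inequality

$$0\le\prod_h(1-x_h)-\Big(1-\sum_hx_h\Big)\le\Big(\sum_hx_h\Big)^2\qquad(x_h\in[0,1]).\tag{3}$$

The notation $O^*(\tau^r)$ means a quantity bounded in absolute value by $\tau^r$ times a fixed polynomial in the size of the source instance. We take $1/\tau$ to be a sufficiently large polynomial in that size, so that in particular all probabilities below lie in $[0,1]$. Throughout, $K=m$.

### 5.1 Independent sets on a line

Let $\Gamma=(V,F)$ be a graph with independence number $\alpha(\Gamma)$. Call its vertices and edges *items*, and number them $1,\dots,N$.

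Lay out $2N$ slots in a line, with one segment for each vertex. The segment of $u$ consists of an opening slot, one slot for each edge at $u$, and a closing slot. Each item owns two slots. A vertex owns its opening and closing slots, and an edge owns its slots in the segments of its two endpoints.

Each item $g$ has a *token*, placed in its earlier slot ($x_g=0$) or its later slot ($x_g=1$). Let $n_u(x)$ be the number of edge tokens in the segment of $u$. Let $\Psi(x)$ be the number of pairs consisting of an edge token and a later vertex token. Define

$$I(x)=\sum_{u\in V}x_u\,(1-n_u(x)).$$

**Lemma 9.** We have $\max_xI(x)=\alpha(\Gamma)$. Moreover, $\Psi+I$ is an affine function of $x$ with polynomially bounded integer coefficients.

*Proof.* A vertex contributes at most 1 to $I$, and contributes positively only if $n_u=0$. The vertices with $n_u=0$ form an independent set, so $I\le\alpha(\Gamma)$. Conversely, given an independent set, put $x_u=1$ exactly on that set and place each edge token at an endpoint outside it.

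The number of edge tokens before the token of $u$ is $\sum_{u'\text{ before }u}n_{u'}+x_un_u$. Therefore

$$\Psi+I=\sum_u\Big(x_u+\sum_{u'\text{ before }u}n_{u'}\Big),$$

and each $n_{u'}$ is affine in $x$. ∎

### 5.2 The Kempe–Mahdian model

Item $g$ gives two advertisers: a *token* of value $2g+1$ and a *blank* of value $2g$. All qualities $a_i$ equal 1.

Consider a bijection between advertisers and slots. Write $v_j$ for the value of the advertiser in slot $j$. Let $t_j$ indicate that this advertiser is a token, and let $\chi_j$ indicate that it is an edge token. Let $o(j)$ be the item that owns slot $j$. Call the bijection *proper* if each item's two advertisers occupy its two slots. Proper bijections correspond to the vectors $x$.

**Step 1: an ordering problem.** We choose integers $z_j$ so that the minimum over bijections of

$$\Phi=\sum_jz_jv_j+\sum_{h<j}\chi_hv_j$$

determines $\alpha(\Gamma)$. In a proper bijection $v_j=2o(j)+t_j$, so

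$$\sum_{h<j}\chi_hv_j=\sum_h\chi_h\sum_{j>h}2o(j)+\binom{|F|}2+\Psi(x).$$

The first term on the right is affine in $x$. By Lemma 9, the right side equals $C_0+\sum_g\ell_gx_g-I(x)$ for computable, polynomially bounded integers $C_0$ and $\ell_g$.

Put $z'_j=-\ell_g$ if $j$ is the later slot of $g$, and $z'_j=0$ otherwise. Set $z_j=z'_j-M\,o(j)$. Here $M$ is a polynomially bounded integer that exceeds twice the absolute value of $\sum_jz'_jv_j+\sum_{h<j}\chi_hv_j$ for every bijection.

By the rearrangement inequality, the integer $\sum_jo(j)v_j$ is maximized exactly by the proper bijections. So every minimizer of $\Phi$ is proper. On proper bijections, $\sum_jz'_jv_j$ is a constant minus $\sum_g\ell_gx_g$, and hence $\Phi=C_1-I(x)$ for a computable integer $C_1$. Therefore

$$\min\Phi=C_1-\alpha(\Gamma).$$

**Step 2: realizing $\Phi$ in a cascade.** Let $\nu=1+\max_{j,j'}|z_j-z_{j'}|$. Define

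$$y_j=\nu(j-1)+z_j-z_1,\qquad \lambda_j=1-\tau y_j .$$

Then $1=\lambda_1>\dots>\lambda_{2N}>0$. An advertiser with value $v$ and edge-token indicator $\chi$ receives continuation probability $1-\tau d$, where $d=\nu(v-1)+\chi$.

Let $\Sigma$ be the sum of all values. By (3), a bijection has welfare

$$\Sigma-\tau\sum_jv_j\Big(y_j+\sum_{h<j}d_h\Big)+O^*(\tau^2).$$

Substituting the definitions, the terms $\nu(j-1)$ cancel:

$$\sum_jv_j\Big(y_j+\sum_{h<j}d_h\Big)=\Phi+\nu\sum_{h<j}v_hv_j-z_1\Sigma .$$

The last two terms do not depend on the bijection. A display that omits an advertiser has welfare at most $\Sigma-2$, so it is not optimal. Hence, for a computable integer $C_2$,

$$\mathrm{OPT}=\Sigma+\tau\,(\alpha(\Gamma)+C_2)+O^*(\tau^2).\tag{4}$$

### 5.3 First click, fixed order

Use the same slots, with one advertiser for each token. Vertex tokens have value 2 and edge tokens have value 1. Now let $\ell_g$ be the coefficient of $x_g$ in $\Psi+I$. Advertiser $g$ has click probability $\tau$ at its earlier slot, $\tau+\tau^2\ell_g/v_g$ at its later slot, and 0 elsewhere.

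A display that omits an advertiser has welfare at most $\tau(\sum_gv_g-1)+O^*(\tau^2)$. By (3), a display containing all advertisers has welfare

$$\tau\sum_gv_g+\tau^2\Big(\sum_g\ell_gx_g-\sum_{g\text{ before }g'}v_{g'}\Big)+O^*(\tau^3),$$

which is larger. The sum over pairs equals $\binom N2+\binom{|V|}2+\Psi(x)$. The bracket is therefore $I(x)+C_3$ for a computable integer $C_3$, and

$$\mathrm{OPT}=\tau\sum_gv_g+\tau^2(\alpha(\Gamma)+C_3)+O^*(\tau^3).\tag{5}$$

### 5.4 First click, free order

We reduce from 3-Partition, which is strongly NP-complete [17]. The input consists of polynomially bounded integers $s_1,\dots,s_{3k}\in(T/4,T/2)$ with sum $kT$. The question is whether they can be placed in $k$ bins, each with load $T$.

Create one position for each $j\in[3k]$. For each $j$ and each bin $b\in[k]$, create an advertiser of value $1/b$. Its only positive click probability is at position $j$, and equals

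$$b\,(\tau s_j+\tau^2h_{jb}),\qquad\text{where}\quad h_{jb}=s_j\sum_{t\le b}N_t^*-\frac{b\,s_j^2}2,\quad N_t^*=(k-t+1)T .$$

Leaving a position empty loses at least $\tau-O^*(\tau^2)$, so an optimal display fills every position. It thus assigns a bin $b_j$ to each $j$. Put $N_t=\sum_{j:\,b_j\ge t}s_j$.

By (3), showing $j$ before $j'$ contributes $-\tau^2b_js_js_{j'}$ to the second-order term of the welfare. The best second-order coefficient for the given assignment is attained by sorting by $b_j$, and it equals

$$\sum_jh_{jb_j}-\sum_{j<j'}\min(b_j,b_{j'})\,s_js_{j'} .$$

The first sum is $\sum_tN_t^*N_t-\frac12\sum_jb_js_j^2$. The second is $\frac12\sum_tN_t^2-\frac12\sum_jb_js_j^2$. Consequently

$$\mathrm{OPT}=\tau kT+\frac{\tau^2}2\Big(\sum_t(N_t^*)^2-\min_{(b_j)}\sum_t(N_t-N_t^*)^2\Big)+O^*(\tau^3).\tag{6}$$

The minimum is 0 if every bin can have load $T$, and it is at least 1 otherwise.

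### 5.5 Completing the proof

In all three constructions, every number has a polynomially bounded numerator and denominator. Equations (4), (5) and (6) separate yes-instances of Independent Set or 3-Partition from no-instances, around a computable threshold, by an inverse-polynomial relative gap in $\mathrm{OPT}$. This proves strong NP-hardness. A fully polynomial-time approximation scheme would detect the gap in polynomial time. ∎

## 6. What remains open

The dependence of our running times on $1/\varepsilon$ is large, so the schemes determine what polynomial time can achieve but are not practical auctions. We do not know whether a deterministic truthful approximation scheme exists. We also do not know whether time $f(\varepsilon)\,s^{O(1)}$ is possible under fixed order or with universal truthfulness.
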